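\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NQ}{\mathcal{N}(Q)}
\newcommand{\WQ}{\mathcal{N}'(Q)}
\newcommand{\DNQ}{\mathcal{DN}(Q)}
\newcommand{\UNQ}{\mathcal{UN}(Q)}
\newcommand{\UDNQ}{\mathcal{UDN}(Q)}
\newcommand{\pzt}{\boldsymbol{\Pi}^0_3}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Var}{Var}

\title{Wall's Theorem for Cantor Series Expansions\\ without Growth Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

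\begin{abstract}
Wall proved that $y$ is normal in base $g$ exactly when $(g^ny)$ is uniformly distributed mod $1$. Farhangi and Mance extended this to Cantor series whose bases are read along a generic orbit of an ergodic zero entropy system by a function with integrable logarithm.

We find the optimal hypothesis on the distribution of the bases. Neither ergodicity nor the size of the bases matters: as Farhangi and Mance conjectured, it suffices that the vector of base frequencies has finite Shannon entropy. Conversely, \emph{every} probability vector of infinite entropy is the vector of base frequencies of an ergodic zero entropy sequence for which Wall's theorem fails. In this range the truth of Wall's theorem can be changed by renaming the bases, although normality still implies distribution normality. Finally, the set of all basic sequences that satisfy Wall's theorem is $\pzt$-complete. In particular it is Borel, which answers a question of Farhangi and Mance.
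\end{abstract}

\section{Introduction}
\subsection{Normal numbers}

A number $y\in[0,1)$ is \textbf{normal in base $g$} when each block of $\ell$ digits has limiting frequency $g^{-\ell}$ in its expansion. Wall \cite{Wall} showed that this is the same as the uniform distribution mod $1$ of $(g^ny)$. We study how much of this equivalence remains when the base changes from one digit to the next.

A \textbf{basic sequence} is an element $Q=(q_n)$ of $X=\N_{\ge2}^{\N}$. Put $M_n=q_1\cdots q_n$. Each $y\in[0,1)$ has a unique \textbf{Cantor series expansion} $y=\sum d_n/M_n$ with $0\le d_n<q_n$ and $d_n\ne q_n-1$ infinitely often. For a block of digits $D=(D_1,\dots,D_\ell)$, let $\mathcal I_j(D)$ be $1$ if $D_i<q_{j+i-1}$ for all $i$, and $0$ otherwise. Set
\[
N_n(D,y)=\#\{j\le n:(d_j,\dots,d_{j+\ell-1})=D\},\qquad Q_n(D)=\sum_{j\le n}\frac{\mathcal I_j(D)}{q_j\cdots q_{j+\ell-1}}.
\]
The set $\NQ$ of \textbf{$Q$-normal} numbers consists of those $y$ with $N_n(D,y)/Q_n(D)\to1$ for every $D$ such that $Q_n(D)\to\infty$. The set $\DNQ$ of \textbf{$Q$-distribution normal} numbers consists of those $y$ for which $(M_ny)$ is uniformly distributed mod $1$. \textbf{Wall's theorem holds for $Q$} if $\NQ=\DNQ$.

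Wall's theorem holds for periodic $Q$ \cite{AM}, and it fails in a strong sense when $q_n\to\infty$ and $\sum1/q_n=\infty$ \cite{AJM}. The closest earlier work is the following theorem, whose terms are recalled in the next subsection.

\begin{theorem}[{Farhangi--Mance \cite[Theorem 1.6]{FM}}]\label{thm:FM}
Let $Q$ be dynamically generated with measure $\mu$. If $\mu$ is ergodic, $h(\mu)=0$ and $\int\log x_1\,d\mu<\infty$, then $\NQ=\UNQ=\UDNQ=\DNQ$.
\end{theorem}

Farhangi and Mance conjectured that the conclusion holds for all deterministic dynamically generated $Q$ and fails for the other dynamically generated $Q$ \cite[Conjectures 8.2 and 8.3]{FM}. They also asked whether the set of all $Q$ with $\NQ=\DNQ$ is Borel \cite[Question 1.4]{FM}.

\subsection{Dynamically generated basic sequences and limit measures}

Let $T$ be the shift. A \textbf{limit measure} of $Q$ is a probability measure on $X$ that is a weak limit point of the empirical measures $\frac1n\sum_{j<n}\delta_{T^jQ}$. It is $T$-invariant. We call $Q$ \textbf{dynamically generated}, with measure $\mu$, if these measures converge to $\mu$ and every block occurring in $Q$ has positive $\mu$-measure. This is the form of the definition given by \cite[Lemma 4.1]{FM}. The law of $x_1$ under $\mu$ is then the vector of \textbf{base frequencies} of $Q$.

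For a probability vector $p$, let $H(p)=-\sum p(q)\log p(q)$. For an invariant $\mu$, let $H(\mu)$ be the entropy of the law of $x_1$. The Kolmogorov--Sinai entropy $h(\mu)$ is the supremum over $L$ of the entropy rates of the processes $(\min(x_j,L))_j$. We extend stationary processes to negative times when convenient. If $H(\mu)<\infty$, then
\begin{equation}\label{eq:entropy}
h(\mu)=\lim_{n}\tfrac1nH(x_1,\dots,x_n)=H(x_1\mid x_0,x_{-1},\dots).
\end{equation}
See \cite{Dow} for this and the other standard facts about entropy that we use. A dynamically generated $Q$ is \textbf{deterministic} in the sense of \cite{FM} exactly when $H(\mu)<\infty$ and $h(\mu)=0$ \cite[Definition 4.6 and Lemma 4.7]{FM}. The inequality
\begin{equation}\label{eq:plogp}
-t\log t\le 2t\log i+i^{-2}\qquad(0\le t\le1,\ i\in\N)
\end{equation}
shows that $\int\log x_1\,d\mu<\infty$ implies $H(\mu)<\infty$.

Given a block of bases $B$ of the same length as $D$, define $N_n(D,B,y)$ and $Q_n(D,B)$ by keeping only those $j$ at which $B$ starts in $Q$. Let $\UNQ$ be the set of $y$ with
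\[
N_n(D,B,y)-Q_n(D,B)=o(n)\quad\text{for all }D,B.
\]
For dynamically generated $Q$ this is the set of \textbf{uniformly normal} numbers of \cite{FM}. It then equals the set $\UDNQ$ of $y$ for which $(T^nQ,\{M_ny\})$ equidistributes for $\mu\times m$, where $m$ is Lebesgue measure \cite[Theorem 1.5]{FM}.

Two further conditions let us treat arbitrary basic sequences.

\begin{definition}
$Q$ is \textbf{tight} if for every $\eta>0$ there is an $L$ with $\#\{j\le n:q_j>L\}\le\eta n$ for all $n$. It is \textbf{regular} if for every $D$ with $Q_n(D)\to\infty$ and every $\epsilon>0$ there is a $\delta>0$ such that
\[
\#\{j\le n:\mathcal I_j(D)=1,\ Q_j(D)<\delta j\}\le\epsilon\, Q_n(D)\quad\text{for all large }n.
\]
\end{definition}

A dynamically generated sequence is tight. It is also regular, because each $Q_n(D)$ either vanishes identically or grows linearly.

\subsection{Main Results}

Our first theorem identifies exactly which base frequencies can be allowed in Theorem \ref{thm:FM}.

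\begin{theorem}\label{thm:sharp}
Let $p$ be a probability vector on $\N_{\ge2}$.
\begin{enumerate}[(i)]
\item Suppose $H(p)<\infty$, and let $Q$ be dynamically generated with measure $\mu$ and base frequencies $p$. If $h(\mu)=0$, then $\NQ=\UNQ=\UDNQ=\DNQ$. If $h(\mu)>0$, then $\DNQ\not\subseteq\NQ$.
\item Suppose $H(p)=\infty$. Then there is a dynamically generated $Q$ with base frequencies $p$, whose measure is ergodic and has zero entropy, such that $\NQ\subsetneq\DNQ$.
\end{enumerate}
\end{theorem}

Part (i) proves \cite[Conjecture 8.2]{FM}. It is a special case of the next theorem, in which block frequencies need not exist and the bases may grow at any rate.

\begin{theorem}\label{thm:general}
Let $Q$ be any basic sequence.
\begin{enumerate}[(i)]
\item If $\NQ=\DNQ$, then $Q$ is tight and regular.
\item If $Q$ is tight and regular and all its limit measures have $h(\mu)=0$, then $\NQ=\UNQ\subseteq\DNQ$.
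\item Let $Q$ be tight and let all its limit measures have $H(\mu)<\infty$. If they all have $h(\mu)=0$, then $\DNQ=\UNQ$. Otherwise $\DNQ\not\subseteq\NQ$.
\end{enumerate}
Hence, when all limit measures have $H(\mu)<\infty$, Wall's theorem holds if and only if $Q$ is tight and regular and all its limit measures have $h(\mu)=0$.
\end{theorem}

By (ii), the equalities $\NQ=\UNQ=\UDNQ$ of Theorem \ref{thm:FM} need only $h(\mu)=0$. One might hope to decide the remaining equality, when $H(\mu)=\infty$, by some finer measure of the complexity of the symbolic sequence $Q$. This is impossible.

\begin{theorem}\label{thm:rename}
There are a dynamically generated $Q$, whose measure $\mu$ is ergodic with $h(\mu)=0$ and $H(\mu)=\infty$, and a permutation $\kappa$ of $\N_{\ge2}$, such that $\NQ=\UNQ=\DNQ$ but Wall's theorem fails for $(\kappa(q_n))_n$.
\end{theorem}

This $Q$ is not deterministic, so all three parts of \cite[Conjecture 8.3]{FM} are false as stated. There is nevertheless a Borel criterion that covers every basic sequence. It is given in Theorem \ref{thm:criterion}, and its logical complexity cannot be lowered.

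\begin{theorem}\label{thm:borel}
The set $\{Q\in\N_{\ge2}^\N:\NQ=\DNQ\}$ is $\pzt$-complete.
\end{theorem}

The proofs concern joint laws of bases and digits. Let $Z$ be the space of pairs $(x,d)$ with $x\in X$ and integers $0\le d_n<x_n$. On $Z$ we have the continuous function $\phi(x,d)=\sum d_n/(x_1\cdots x_n)$. A \textbf{lift} of $\mu$ is a shift-invariant probability measure $\lambda$ on $Z$ with first marginal $\mu$. It is \textbf{flat} if $\phi_*\lambda=m$, and its \textbf{excess} is
\[
\ex(\lambda)=\lambda(d_1=0)-\int x_1^{-1}\,d\lambda .
\]
Under the \textbf{standard lift} $\hat\mu$, the digits are independent and uniform given $x$. It is flat and has excess $0$. A flat lift with positive excess yields a distribution normal number with too many zeros (Lemma \ref{lem:transfer}).

Section \ref{sec:examples} gives examples. Section \ref{sec:counter} contains the main construction and proves Theorems \ref{thm:sharp}(ii) and \ref{thm:rename}. It uses Sections \ref{sec:lifts} and \ref{sec:equiv}, where Theorem \ref{thm:general} is proved independently of it. Section \ref{sec:borel} proves Theorem \ref{thm:borel}, and Section \ref{sec:questions} says what we leave open.

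\section{Examples}\label{sec:examples}

Theorem \ref{thm:general} gives Wall's theorem for the following sequences. Theorem \ref{thm:FM} covers none of them.

\begin{example}[Bases of arbitrary size]
Choose integers $b_k\ge2^{2^k}$, and let $q_n=b_k$ when $2^k$ is the largest power of $2$ dividing $n$. This Toeplitz sequence is dynamically generated, and its measure is a factor of the dyadic odometer. We have $h(\mu)=0$ and $H(\mu)\le2\log2$, while $\int\log x_1\,d\mu=\infty$.
\end{example}

\begin{example}[No limiting frequencies]
Let $q_n$ be $2$ or $3$ according to the parity of $\lfloor\log_2n\rfloor$. The limit measures are non-ergodic mixtures of two fixed points. The sequence is regular, since $\liminf Q_n(D)/n>0$ for every block $D$ over $\{0,1,2\}$.
\end{example}

\begin{example}[Sparse large bases]\label{ex:sparse}
Let $E\subseteq\N_{\ge2}$ be a nonempty set of density zero. Put $q_n=2^n$ on $E$ and $q_n=2$ elsewhere. Then $Q$ is tight, and its only limit measure is a fixed point. If $D$ has a digit larger than $1$, then $Q_n(D)$ is bounded. Otherwise $Q_n(D)\sim2^{-\ell}n$. So $Q$ is regular.
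\end{example}

\section{Counterexamples}\label{sec:counter}

For independent random bases, flat lifts with positive excess are easy to write down. We destroy the entropy by repeating long words many times. To keep the lift flat, we put a fresh, highly random base in front of each repetition, and we iterate this infinitely often. The use of rare and highly random symbols to make a zero entropy process imitate an independent one goes back to Janvresse and de la Rue \cite{JdlR}, in the setting of Poisson suspensions. Their construction needs only an approximation. Here $\phi$ must stay exactly uniform, and we have no control over the arithmetic of the available bases. Lemma \ref{lem:screen} deals with both points.

\subsection{Weighted words}

Write $e(t)=e^{2\pi it}$. In this section a \textbf{density} is a nonnegative trigonometric polynomial on $\mathbb R/\mathbb Z$ with integral $1$. Let $L_qf(t)=\frac1q\sum_{j<q}f(\frac{t+j}q)$. If $y$ has density $f$, then $\{qy\}$ has density $L_qf$. We have
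\[
L_{ab}=L_aL_b,\qquad L_q\big(f(t)g(qt)\big)=g\,L_qf,\qquad L_qe(kt)=\begin{cases}e(kt/q)&\text{if }q\mid k,\\0&\text{otherwise.}\end{cases}
\]
We also use the function $u(q)=\int_0^{1/q}\sin2\pi t\,dt$, which is strictly decreasing on $\N_{\ge2}$ with values in $(0,1)$.

A \textbf{weighted word} is a pair $\mathbf w=(w,\rho)$, where $w$ is a nonempty finite word over $\N_{\ge2}$ with product $M(w)$, and $\rho$ is a density with $L_{M(w)}\rho=1$. Put $\rho_j=L_{w_1\cdots w_j}\rho$ and
\[
\sigma(\mathbf w)=\sum_{0\le j<|w|}(\rho_j-1),\qquad z(\mathbf w)=\sum_{0\le j<|w|}\int_0^{1/w_{j+1}}(\rho_j-1)\,dt .
\]
Thus $z(\mathbf w)$ is the expected surplus of zeros among the digits, in the bases $w$, of a point with density $\rho$. A finitely supported measure $\nu$ on weighted words is \textbf{flat} if the functions $\int(\rho-1)\,d\nu$ and $\int\sigma\,d\nu$ vanish. We use the same term for a random weighted word whose law is flat.

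The concatenation of $(w,\rho)$ and $(w',\rho')$ is $(ww',\rho(t)\rho'(M(w)t))$. Its $j$-th density is $\rho_j(t)\rho'(w_{j+1}\cdots w_{|w|}t)$ for $j<|w|$, and $\rho'_{j-|w|}$ for $j\ge|w|$. Hence, if $\mathbf w$ and $\mathbf w'$ are independent and $\E\rho'=1$, the density of $\mathbf{ww}'$ has mean $\E\rho$, and
\begin{equation}\label{eq:add}
\E\sigma(\mathbf{ww}')=\E\sigma(\mathbf w)+\E\sigma(\mathbf w'),\qquad \E z(\mathbf{ww}')=\E z(\mathbf w)+\E z(\mathbf w').
\end{equation}

\subsection{Screens}

\begin{definition}
Let $K\in\N$ and $0<\epsilon<1$. A finite set $S$ of nonempty words of a common length is a \textbf{$(K,\epsilon)$-screen} if there are numbers $\theta_s\in[0,1]$, $s\in S$, with average at least $1-\epsilon$, for which the following holds. For every density $R$ of degree at most $K$ there are densities $\rho^s$, $s\in S$, such that
\[
\frac1{|S|}\sum_{s\in S}\rho^s=1\qquad\text{and}\qquad L_{s_1}\rho^s(t)=1+\theta_s\big(R(s_2\cdots s_{|s|}\,t)-1\big).
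\]
\end{definition}

So a random word of $S$, placed in front of a weighted word, hides the bias of that word completely while retaining most of it. It is essential that the bound in the next lemma is polynomial in $K$.

\begin{lemma}\label{lem:screen}
Every finite set $S\subseteq\N_{\ge2}$ of $N\ge10^5K^4\epsilon^{-3}$ letters is a $(K,\epsilon)$-screen.
\end{lemma}

\begin{proof}
Let $\eta=\epsilon/3$, so that $N\ge3000K^4\eta^{-3}$. Let $S''$ consist of the $N''=\lceil\eta N\rceil$ largest letters, and let $S'$ consist of the other $N'$ letters. The letters of $S'$ will carry the bias and those of $S''$ will cancel it. Put $\psi=R-1$. Its Fourier coefficients have modulus at most $1$, and $0\le R\le3K$.

We first cut off the points at which many of the functions $R(qt)$ are large together. Put $\Theta=N'+\eta N/2$, and for $q\in S'$ let
\[
\tau_q(t)=\min\Big\{R(qt),\Big(\sum_{q'\in S',\,q'\le q}R(q't)-\Theta\Big)^+\Big\},\qquad \Psi_q(t)=\sum_{q'\in S',\,q'\le q}\psi(q't).
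\]
The numbers $R(qt)-\tau_q(t)$ are the increments of the partial sums of the $R(qt)$ truncated at $\Theta$. Therefore
\begin{equation}\label{eq:cap}
R(qt)-\tau_q(t)\ge0,\qquad\sum_{q\in S'}\big(R(qt)-\tau_q(t)\big)\le\Theta .
\end{equation}
If $\tau_q(t)>0$, then $\Psi_q(t)>\eta N/2$. So $0\le\tau_q\le12K\Psi_q^2/(\eta N)^2$.

Let $E_sf(t)=\frac1s\sum_{j<s}f(t+j/s)$. These operators commute, $E_s$ retains the frequencies divisible by $s$, and $L_s(I-E_s)=0$. Let $s\ge q$. Then $E_s(\Psi_q^2)$ is at most the number of solutions of
\[
k'q'+k''q''=js,\qquad q',q''\in S',\quad q',q''\le q,\quad 0<|k'|,|k''|\le K,\quad j\in\mathbb Z.
\]
Here $|j|\le2K$, and $q''$ is determined by the other variables. So there are at most $20K^3N$ solutions, and at every point
\[
0\le E_s\tau_q\le\delta:=\frac{240K^4}{\eta^2N}\le\frac\eta{12}\qquad(s\ge q).
\]

Choose a real trigonometric polynomial $\tau_q'$ within $\delta/4$ of $\tau_q$ in the supremum norm. Call $(q,r)\in S'\times S''$ \emph{good} if $r\nmid kq$ for $1\le k\le K$. If the pair is bad, then $q=jr/k$ with $1\le j<k\le K$. So each $r$ lies in at most $K^2\le\eta N/4$ bad pairs. Put $g_{q,r}=0$ for bad pairs, and for good pairs put
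\[
g_{q,r}(t)=\psi(qt)-(I-E_q)(I-E_r)\tau_q'(t).
\]
For good pairs we have
\begin{equation}\label{eq:g}
L_qg_{q,r}=\psi,\qquad L_rg_{q,r}=0,\qquad \big|g_{q,r}-(R(qt)-\tau_q-1)\big|\le3\delta\le\eta/4 .
\end{equation}
Define
\[
\rho^q=1+\frac{1-\eta}{N''}\sum_{r\in S''}g_{q,r}\quad(q\in S'),\qquad \rho^r=1-\frac{1-\eta}{N''}\sum_{q\in S'}g_{q,r}\quad(r\in S'').
\]
These trigonometric polynomials have average $1$. By \eqref{eq:cap} and \eqref{eq:g}, $g_{q,r}\ge-1-\eta/4$ and
\[
\sum_{q\in S'}g_{q,r}\le\Theta-(N'-K^2)+\eta N/4\le\eta N\le N'',
\]
so they are nonnegative. By \eqref{eq:g}, $L_s\rho^s=1+\theta_s\psi$ for all $s\in S$. Here $\theta_r=0$ on $S''$, and $\theta_q$ is $(1-\eta)/N''$ times the number of good pairs containing $q$. These numbers do not depend on $R$, and their sum is at least $(1-\eta)(N'-K^2)\ge(1-3\eta)N$.
\end{proof}

Theorem \ref{thm:rename} needs screens made of two-letter words. There we may choose the letters, and rejection sampling is enough.

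\begin{lemma}\label{lem:screen2}
Let $N\ge3K/\epsilon$, and let $a_i,b_i\in\N_{\ge2}$ satisfy $a_i>K\sum_{j<i}a_jb_j$ for $i\le N$. Then the words $(a_i,b_i)$, $i\le N$, form a $(K,\epsilon)$-screen.
\end{lemma}

\begin{proof}
Let $\theta_i=1$ for $i\le N-3K$ and $\theta_i=0$ otherwise. With $\psi=R-1$, put
\[
g_i(t)=\frac{1+\theta_i\psi(a_ib_it)}{N-i+1},\qquad\Pi_i=\prod_{j<i}(1-g_j),\qquad\rho^i=Ng_i\Pi_i .
\]
Since $0\le g_i\le1$ and $g_N=1$, the $\rho^i$ are nonnegative and have average $1$. The degree of $\Pi_i$ is less than $a_i$, so $L_{a_i}\Pi_i$ is the constant $c_i=\int\Pi_i$. Hence
\[
L_{a_i}\rho^i(t)=\frac{Nc_i}{N-i+1}\big(1+\theta_i\psi(b_it)\big).
\]
Integrating gives $c_i-c_{i+1}=c_i/(N-i+1)$. As $c_1=1$, we obtain $c_i=(N-i+1)/N$, as required.
\end{proof}

\subsection{The construction}

We build flat measures $\nu_k$ on weighted words. The mass of a word will be its frequency in the final process. Write $\|\nu_k\|$ for the total mass, $\#_B(w)$ for the number of occurrences of $B$ in $w$, and
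\[
\Lambda_k=\int|w|\,d\nu_k,\qquad f_k(B)=\int\#_B(w)\,d\nu_k,\qquad z_k=\int z\,d\nu_k .
\]

\emph{Stage $1$.} Choose letters $a<b$. Let $\nu_1$ give the same mass $\beta>0$ to $(a,1+\sin2\pi t)$ and to $(b,1-\sin2\pi t)$. It is flat, and $z_1=\beta(u(a)-u(b))>0$.

\emph{Stage $k\ge2$.} Suppose that $\nu_{k-1}$ is flat and $z_{k-1}>0$. Let $\mathbf v_n$ be the concatenation of $n$ independent weighted words of law $\nu_{k-1}/\|\nu_{k-1}\|$, which we call its \emph{constituents}. By \eqref{eq:add}, $\mathbf v_n$ is flat and $\E z(\mathbf v_n)=nz_{k-1}/\|\nu_{k-1}\|$. Since $\nu_{k-1}$ has finite support, there is an integer $C_k\ge2$ such that the density of $\mathbf v_n$ always has degree at most $C_k^n$. Let $A_k$ be the greatest length of a word of $\nu_{k-1}$, and let $W_k=k^2A_k^2$. Choose finitely many triples $(\beta_i,n_i,S_i)$ with $\beta_i>0$ such that
\begin{equation}\label{eq:triples}
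\sum_i\beta_in_i=\|\nu_{k-1}\|,\qquad n_i\ge\max\Big(kW_k,\frac{4^k\|\nu_{k-1}\|}{z_{k-1}}\Big),\qquad S_i\text{ is a }(C_k^{n_i},4^{-k})\text{-screen}.
\end{equation}
Then choose $r\ge k$ so large that the finitely many numbers $\gamma_{i,\mathbf v}=\beta_i\,\PP(\mathbf v_{n_i}=\mathbf v)/r$ satisfy
\begin{equation}\label{eq:r}
\sum_{i,\mathbf v}\sqrt{\gamma_{i,\mathbf v}}\le1/k .
\end{equation}
For each $i$, draw one copy $\mathbf v=(v,R)$ of $\mathbf v_{n_i}$ and, independently, uniform independent words $s^1,\dots,s^r\in S_i$. Using the densities that the screen provides for $R$, form the concatenation
\begin{equation}\label{eq:word}
(s^1v,\rho^{s^1})\,(s^2v,\rho^{s^2})\cdots(s^rv,\rho^{s^r}).
\end{equation}
Let $\nu_k$ be the sum over $i$ of $\beta_i/r$ times the law of \eqref{eq:word}. We may also add a \emph{filler}, that is, a point mass at a one-letter word with density $1$. The letters of the screens and of the filler are said to be \emph{inserted} at stage $k$.

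We check that the induction continues. For one factor $(sv,\rho^s)$ we have
\[
\rho^s_j-1=\begin{cases}\theta_s\big(R(s_{j+1}\cdots s_{|s|}\,t)-1\big)&\text{if }1\le j<|s|,\\ \theta_s(R_{j-|s|}-1)&\text{if }j\ge|s|.\end{cases}
\]
In particular the factor is a weighted word. For fixed $s$, the terms of the first kind have mean zero, because $\E R=1$. The term $j=0$ contributes $0$ to $\E\sigma$ and at least $-1$ to $\E z$. So each factor has $\E\sigma=0$ and $\E z\ge(1-4^{-k})\E z(\mathbf v)-1$. Given $\mathbf v$, the factors are independent and their densities have mean $1$. Applying \eqref{eq:add} conditionally on $\mathbf v$, we find that $\nu_k$ is flat and, by \eqref{eq:triples}, that
\[
z_k\ge(1-4^{-k})z_{k-1}-\sum_i\beta_i\ge(1-2\cdot4^{-k})z_{k-1}.
\]
Thus $\inf_kz_k>0$.

\begin{lemma}\label{lem:limit}
Suppose that $\Lambda=\sup_k\Lambda_k<\infty$ and that each letter is inserted at only finitely many stages. Then $\mu[B]=\lim_kf_k(B)/\Lambda$ defines an ergodic invariant probability measure with $h(\mu)=0$ that has a flat lift with positive excess.
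\end{lemma}

\begin{proof}
Divide all masses by $\Lambda$, so that $\Lambda=1$. This only changes the bound in \eqref{eq:r} by a constant factor. By the first condition in \eqref{eq:triples}, the constituents of the words of $\nu_k$, counted with multiplicity, have mass distribution exactly $\nu_{k-1}$. So $f_k(B)$ and $\Lambda_k$ increase with $k$. The filler masses are summable, and the other words of $\nu_k$ have total mass at most $1/k$. Hence $\|\nu_k\|\to0$. Since $\Lambda_k-n\|\nu_k\|\le\sum_{|B|=n}f_k(B)\le1$, monotone convergence gives $\sum_{|B|=n}\mu[B]=1$ for all $n$.

\emph{The lift.} Choose a weighted word $(w,\rho)$ and an index $0\le j<|w|$, each such pair having probability $\nu_k(w,\rho)/\Lambda_k$. Draw $y$ with density $\rho$, and let $d$ be its digits in the bases $x=w222\cdots$. Let $\lambda_k$ be the law of $T^j(x,d)$. Flatness of $\nu_k$ gives $\phi_*\lambda_k=m$, and $\ex(\lambda_k)=z_k/\Lambda_k$. As $\|\nu_k\|\to0$, we have $\|T_*\lambda_k-\lambda_k\|\to0$ and $\lambda_k(x\in[B])\to\mu[B]$. So the $\lambda_k$ form a tight family, $\mu$ is an invariant probability measure, and any limit point of $(\lambda_k)$ is a flat lift of $\mu$ with positive excess.

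Now fix $k$. In the words of all later stages, mark the copies of the words of $\nu_k$, together with the random choices that produced them. The same passage to the limit gives a stationary marking of the process $x\sim\mu$ by disjoint words, which occur with frequencies $\nu_k$. The unmarked positions carry letters inserted after stage $k$.

\emph{Entropy.} Fix $L$, and take $k$ so large that all letters inserted at stage $k$ or later exceed $L$. Let $\xi_j=(i,\mathbf v)$ if a marked word \eqref{eq:word} with these parameters starts at $j$, and let $\xi_j=*$ otherwise. The process $(\min(x_j,L))_j$ is a factor of the two-sided process $\xi$, so its entropy rate is at most $H(\xi_0)$. We have $\PP(\xi_0=(i,\mathbf v))=\gamma_{i,\mathbf v}$ and $-\gamma\log\gamma\le\sqrt\gamma$. So \eqref{eq:r} gives $H(\xi_0)\to0$ as $k\to\infty$. Hence $h(\mu)=0$.

\emph{Ergodicity.} Fix a block $B$ and put $f=f_{k-1}(B)/\Lambda_{k-1}$. The function $F(w)=\#_B(w)-f|w|$ has mean zero under $\nu_{k-1}$ and is bounded by $A_k$. Let $G$ be the event that position $1$ lies in one of the copies of $v$ in a marked word, and not in one of its last $W_k$ constituents. Since $n_i\ge kW_k$, we have $\PP(G)\ge(1-1/k)\Lambda_{k-1}$. Given $G$, the next $W_k$ constituents are independent with law $\nu_{k-1}/\|\nu_{k-1}\|$. By Doob's inequality, the largest modulus of a partial sum of $F$ along them has mean at most $2A_k\sqrt{W_k}$.

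On $G$, the window $[1,W_k]$ consists of an initial run of these constituents and at most two further pieces, each of length at most $A_k$. The mean number of constituents starting in the window is $W_k\|\nu_{k-1}\|$, and each such start is straddled by fewer than $|B|$ occurrences of $B$. Therefore
\[
\int\Big|\frac{\#_B(x_1,\dots,x_{W_k})}{W_k}-f\Big|\,d\mu\le\frac{4A_k}{\sqrt{W_k}}+|B|\,\|\nu_{k-1}\|+1-\PP(G)\longrightarrow0 .
\]
So the ergodic averages of every cylinder have a constant limit, and $\mu$ is ergodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
We run the construction so that $f_k(q)\le p(q)$ for every letter $q$, with equality when $q\le k$. Start with $a<b$ in the support of $p$ and $\beta=\min(p(a),p(b))$.

At stage $k$, the unused mass $p'(q)=p(q)-f_{k-1}(q)$ differs from $p$ at finitely many letters. List its positive values as $p'_1\ge p'_2\ge\cdots$. Since $H(p)=\infty$, \eqref{eq:plogp} gives $\sum p'_i\log i=\infty$. Let $S_i$ be the set of the first $i$ letters of this list, and let $\alpha_i=i(p_i'-p'_{i+1})$. Then
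\[
p'=\sum_i\alpha_i\frac{\mathbf 1_{S_i}}{i},\qquad\sum_i\alpha_i\log i\ge\sum_ip'_i\log i=\infty .
\]
Let $n_i$ be the largest integer with $10^5C_k^{4n_i}4^{3k}\le i$. Then $n_i\sim\log i/(4\log C_k)$, so $\sum\alpha_in_i=\infty$. By Lemma \ref{lem:screen}, the last two conditions of \eqref{eq:triples} hold for all large $i$. We can therefore satisfy all of \eqref{eq:triples} using finitely many large $i$ and masses $0<\beta_i\le\alpha_i$. The screens add $\sum_i\beta_i\mathbf 1_{S_i}(q)/i\le p'(q)$ to the mass of the letter $q$. We add whatever remains of the mass of the letter $k$ as a filler.

No letter $q$ is inserted after stage $q$, and $\Lambda=1$. Lemma \ref{lem:limit} gives an ergodic $\mu$ with $h(\mu)=0$ under which $x_1$ has law $p$. By the ergodic theorem, $\mu$-almost every $Q$ is dynamically generated with measure $\mu$. For such a $Q$, Theorem \ref{thm:general}(ii) gives $\NQ\subseteq\DNQ$, and Lemma \ref{lem:transfer} shows that the inclusion is strict.
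\end{proof}

For Theorem \ref{thm:rename} we need a sufficient condition that looks at the partial products of the bases rather than the bases themselves.

\begin{definition}\label{def:pd}
An invariant measure $\mu$ is \textbf{product deterministic} if for every $\epsilon>0$ there are arbitrarily large $n$ and a list of at most $e^{\epsilon n}$ words of length $n$ with the following property. With $\mu$-probability at least $1-\epsilon$, some listed word $w$ satisfies $\prod_{i\le j}x_i=\prod_{i\le j}w_i$ for all but at most $\epsilon n$ indices $j\le n$.
\end{definition}

If $H(\mu)<\infty$ and $h(\mu)=0$, then $\mu$ is product deterministic. Indeed, by \eqref{eq:entropy} and Markov's inequality, the words of length $n$ and measure at least $e^{-\epsilon n}$ have total measure tending to $1$.

\begin{proof}[Proof of Theorem \ref{thm:rename}]
Run the construction from the letters $2,3$, without fillers. At stage $k$ use a single triple, with $n_1$ so large that $\beta_1\le2^{-k}$. Take its screen $\{(a_{k,i},b_{k,i}):i\le N_k\}$ from Lemma \ref{lem:screen2}, all the letters $a_{k,i},b_{k,i}$ of all stages being distinct multiples of $4$. Since $\Lambda_k\le\Lambda_{k-1}+2^{1-k}$, Lemma \ref{lem:limit} applies. As above, we obtain a dynamically generated $Q'$, with an ergodic zero entropy measure, for which Wall's theorem fails.

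Choose distinct primes $P_k\ge5$. Keep the letters $2$ and $3$, and rename
\[
a_{k,i}\mapsto P_k^{\,i},\qquad b_{k,i}\mapsto P_k^{\,2N_k+1-i}.
\]
This injection extends to a permutation $\kappa^{-1}$ of $\N_{\ge2}$. Let $Q$ be the renamed sequence and $\mu$ its measure. The inserted letters always come in adjacent pairs, and all pairs of stage $k$ now have the same product.

We claim that $\mu$ is product deterministic. Fix $K$, and obtain $\tilde x$ from $x\sim\mu$ by replacing each pair of a stage $k>K$ with the first pair of that stage. This is a letter-by-letter map, so $\tilde x$ has zero entropy. Also $H(\tilde x_1)<\infty$, since each stage $k>K$ contributes two letters of frequency $O(2^{-k})$. So the law of $\tilde x$ is product deterministic. The $j$-th partial products of $x$ and $\tilde x$ agree unless $x_1$ is the second letter, or $x_j$ is the first letter, of a pair of a stage $k>K$. Each of these events has probability $O(2^{-K})$. The claim follows from Markov's inequality on taking $K$ large.

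Theorems \ref{thm:general}(ii) and \ref{thm:hotspot} now give $\NQ=\UNQ=\DNQ$. Finally $H(\mu)=\infty$, since otherwise Theorem \ref{thm:sharp}(i) would give Wall's theorem for $Q'$.
\end{proof}

\section{Properties of Lifts}\label{sec:lifts}

Let $\WQ$ be the set of $y$ with $N_n(D,y)-Q_n(D)=o(n)$ for all $D$. For every $Q$, almost every $y$ lies in $\WQ\cap\DNQ$, by the strong law of large numbers and Weyl's metric theorem.

If $d$ is the digit sequence of $y$, then $\phi(T^j(Q,d))=\{M_jy\}$. If two digit sequences $d,d'$ agree on $(a,b]$, then
\begin{equation}\label{eq:close}
|\phi(T^j(Q,d))-\phi(T^j(Q,d'))|\le2^{j-b}\qquad(a\le j\le b).
\end{equation}
Hence changing digits on a set of density zero preserves distribution normality. The changed sequence is again a valid expansion, because an eventually maximal digit sequence has a rational sum.

\begin{lemma}\label{lem:dict}
Let $Q$ be tight and let $y$ have digits $d$. The empirical measures of $(Q,d)$ are relatively compact, and each limit point $\lambda$ is a lift of a limit measure $\mu$ of $Q$. Moreover:
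\begin{enumerate}[(i)]
\item $y\in\DNQ$ if and only if every such $\lambda$ is flat;
\item $y\in\WQ$ if and only if every such $\lambda$ gives the digit sequence the same law as $\hat\mu$ does;
\item $y\in\UNQ$ if and only if every such $\lambda$ equals $\hat\mu$.
\end{enumerate}
In particular $\UNQ\subseteq\WQ\cap\DNQ$.
\end{lemma}

\begin{proof}
The laws of each coordinate form a tight family, so Prokhorov's theorem applies. Part (i) follows from the continuity of $\phi$. Along a convergent subsequence, $N_n(D,y)/n$ and $N_n(D,B,y)/n$ tend to the $\lambda$-measures of the corresponding cylinders. The quantities $Q_n(D)/n$ and $Q_n(D,B)/n$ are averages of bounded continuous functions of $T^jQ$, and they tend to the $\hat\mu$-measures of the same cylinders. This gives (ii) and (iii).
\end{proof}

\begin{lemma}\label{lem:tight}
If $\NQ=\DNQ$, then $Q$ is tight.
\end{lemma}

\begin{proof}
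Otherwise there is a $c>0$ such that $\{j:q_j>L\}$ has upper density greater than $c$ for every $L$. A diagonal choice gives a set $E$ of upper density at least $c$ along which $q_j\to\infty$. Take $y\in\DNQ=\NQ$, and remove from $E$ those $j$ with $\{M_{j-1}y\}<c/2$. The remaining set has positive upper density, and $d_j\to\infty$ along it. On this set replace $d_j$ with $\lfloor\sqrt{q_j}\rfloor$, obtaining $y'$. Each count $N_n(D,\cdot)$ changes by $O(1)$, so $y'\in\NQ$. But $\{M_{j-1}y'\}\to0$ along a set of positive upper density, so $y'\notin\DNQ$.
\end{proof}

The obstruction in the next lemma is the one seen in \cite[Remark 4.2]{FM}.

\begin{lemma}\label{lem:regular}
Let $Q$ be tight. Then $\NQ\subseteq\WQ$, with equality if $Q$ is regular. If $\DNQ\subseteq\NQ$, then $Q$ is regular.
\end{lemma}

\begin{proof}
Fix $D$ of length $\ell$ and write $Q_n=Q_n(D)$. By tightness, for every $\eta>0$ there is a $C_\eta$ with
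\begin{equation}\label{eq:adm}
\sum_{j\le n}\mathcal I_j(D)\le\eta n+C_\eta Q_n\quad\text{for all }n.
\end{equation}
If $Q_n$ is bounded, this gives $N_n(D,y)=o(n)$ for all $y$. As $Q_n\le n$ in any case, $\NQ\subseteq\WQ$.

Let $Q$ be regular, let $y\in\WQ$, and suppose $Q_n\to\infty$. Given $\epsilon$, take the corresponding $\delta$. Let $j^*$ be the largest $j\in[0,n]$ with $Q_j\ge\delta j$, so that $j^*\le Q_n/\delta$. For large $n$, at most $\epsilon Q_n$ indices in $(j^*,n]$ have $\mathcal I_j(D)=1$. Hence
\[
|N_n(D,y)-Q_n|\le\max_{j\le Q_n/\delta}|N_j(D,y)-Q_j|+\epsilon Q_n=(\epsilon+o(1))Q_n ,
\]
and $y\in\NQ$.

Suppose finally that regularity fails for $D$ and $\epsilon$. Let $F_\delta=\{j:\mathcal I_j(D)=1,\ Q_j<\delta j\}$. Applying \eqref{eq:adm} at the last element of $F_\delta\cap[1,n]$ shows that $F_\delta$ has upper density at most $\eta+C_\eta\delta$. Choose $n_k\to\infty$ with $|F_{1/k}\cap[1,n_k]|>\epsilon Q_{n_k}$. The union of the sets $F_{1/k}\cap[1,n_k]$ lies in each $F_\delta$ up to a finite set, so it has density zero. Its intersection $E$ with a suitable residue class mod $\ell$ satisfies $|E\cap[1,n]|\ge\epsilon Q_n/\ell$ for infinitely many $n$.

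Take $y\in\DNQ$ and $c\in\{0,1\}\setminus\{D_1\}$. Obtain $y'$ by writing $c$ at all positions at distance less than $\ell$ from $E$. Obtain $y''$ from $y'$ by writing $D$ at each $j\in E$. The second step destroys no occurrence of $D$, since such an occurrence would begin with $c$. Thus $N_n(D,y'')-N_n(D,y')\ge|E\cap[1,n]|$. Both $y'$ and $y''$ lie in $\DNQ$, and they cannot both lie in $\NQ$.
\end{proof}

Next we reduce inclusions between $\WQ$ and $\DNQ$ to statements about finitely many digits. Define
\[
\Delta^{N}_{n,r}(y)=\frac1n\max_{i\le n,\ D}|N_i(D,y)-Q_i(D)|,\qquad \Delta^{DN}_{n,r}(y)=\frac1n\max_{i\le n,\ 1\le k\le r}\Big|\sum_{j\le i}e(kM_jy)\Big|,
\]
where $D$ runs over the blocks whose length and entries are at most $r$. Then $y\in\WQ$ exactly when $\Delta^N_{n,r}(y)\to0$ for all $r$. By Weyl's criterion, $\Delta^{DN}$ describes $\DNQ$ in the same way.

\begin{lemma}\label{lem:splice}
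For any $Q$, the inclusion $\DNQ\subseteq\WQ$ holds if and only if
\begin{equation}\label{eq:finite}
\forall r\ \exists s\ \forall n\ge s\ \forall y\in[0,1):\qquad\Delta^{DN}_{n,s}(y)\le1/s\ \Longrightarrow\ \Delta^N_{n,r}(y)\le1/r .
\end{equation}
The reverse inclusion is equivalent to \eqref{eq:finite} with $\Delta^N$ and $\Delta^{DN}$ exchanged.
\end{lemma}

\begin{proof}
Clearly \eqref{eq:finite} implies the inclusion. Suppose it fails for some $r$. Then for each $s$ there are $n_s\ge s$ and $y_s$ with $\Delta^{DN}_{n_s,s}(y_s)\le1/s$ and $\Delta^N_{n_s,r}(y_s)>1/r$. Let $a_s=\lfloor n_s/\sqrt s\rfloor$, which tends to infinity, and fix $y^*\in\WQ\cap\DNQ$. Restrict $s$ to a subsequence so sparse that the preceding value $s^-$ satisfies $n_{s^-}=o(a_s)$, and that $y^*$ has a non-maximal digit in each $(n_{s^-},a_s]$. Let $y$ have the digits of $y_s$ on $(a_s,n_s]$ and the digits of $y^*$ elsewhere.

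The sums that define $\Delta^N$ and $\Delta^{DN}$ have terms bounded by $1$. If two numbers have the same digits on an interval, then each fixed such sum, taken over any subinterval, is the same for both up to $O(1)$. For the exponential sums this follows from \eqref{eq:close}.

Fix $k$. Given $n$, take the last $s$ with $a_s<n$, and split $\sum_{j\le n}e(kM_jy)$ at $n_{s^-}$, $a_s$ and $n_s$. The first part is at most $n_{s^-}=o(n)$. The parts copied from $y^*$ are $o(n)$. The part copied from $y_s$ is at most $2n_s/s+O(1)=o(a_s)$. So $y\in\DNQ$. On the other hand $a_s=o(n_s)$, so $\Delta^N_{n_s,r}(y)\ge1/r-o(1)$ and $y\notin\WQ$. The argument is unchanged when the two kinds of sums are exchanged.
\end{proof}

The following is a version of Kamae's lifting of generic points \cite{Kamae}.

\begin{lemma}\label{lem:realize}
Let $I_k$ be intervals with $|I_k|\to\infty$ over which the empirical measures of $Q$ converge to $\mu$, and let $\lambda$ be a lift of $\mu$. Then digits can be chosen on each $I_k$ so that the joint empirical measures over $I_k$ converge to $\lambda$.
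\end{lemma}

\begin{proof}
Fix $n$. Cut $I_k$ into intervals of length $n^2$ and a remainder. In each interval choose an offset in $[0,n)$ uniformly, and from there cut $n-1$ consecutive pieces of length $n$. On a piece whose block of bases $B$ has $\mu[B]>0$, draw the digits from the law of $(d_1,\dots,d_n)$ under $\lambda(\cdot\mid x\in[B])$. Make all these choices independently, and set all other digits to $0$.

Apart from a proportion $1/n+o(1)$, each position of $I_k$ starts a piece with probability exactly $1/n$. The distribution of $n$-blocks of $Q$ over $I_k$ converges in total variation. By the invariance of $\lambda$, a cylinder $C$ of length $\ell$ therefore has expected frequency $\lambda(C)+O(\ell/n)+o(1)$ as $k\to\infty$. The variance of this frequency tends to $0$, because different intervals are independent. Chebyshev's inequality and a diagonal choice of $n$ finish the proof.
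\end{proof}

\begin{lemma}\label{lem:transfer}
Let $Q$ be tight and $c>0$. Suppose that for every $J$ there are $n_k\to\infty$ such that, for each $i\le J$, the empirical measures of $Q$ over $((i-1)n_k,in_k]$ converge to a measure with a flat lift $\lambda_i$, where $\frac1J\sum_i\ex(\lambda_i)\ge c$. Then $\DNQ\not\subseteq\NQ$. In particular this holds if $Q$ is dynamically generated and its measure has a flat lift with positive excess.
\end{lemma}

\begin{proof}
Given $s$, take $J=2s$ and apply Lemma \ref{lem:realize} on each of the $J$ intervals. With $n=Jn_k$, this gives numbers $y_k$ such that $\Delta^{DN}_{n,s}(y_k)\le1/J+o(1)$. Counting the digit $0$ shows that $\Delta^N_{n,1}(y_k)\ge c-o(1)$. So \eqref{eq:finite} fails for $r>1/c$. Thus $\DNQ\not\subseteq\WQ$, and $\WQ$ contains $\NQ$.
\end{proof}

\section{Equivalent notions of normality}\label{sec:equiv}

\subsection{Normality}

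The next lemma says that bases of zero entropy can be recovered from the digits. It is in the spirit of the filtering theorems of Furstenberg \cite{Fur} and of Furstenberg, Peres and Weiss \cite{FPW}.

\begin{lemma}\label{lem:filter}
Let $h(\mu)=0$, and let $\lambda$ be a lift of $\mu$ that gives the digit sequence the same law as $\hat\mu$ does. Then $\lambda=\hat\mu$.
\end{lemma}

\begin{proof}
Join $\lambda$ and $\hat\mu$ relatively independently over the digits. This gives a two-sided stationary process $(x,x',d)$ with $(x,d)\sim\lambda$ and $(x',d)\sim\hat\mu$. Fix $L$ and put $\bar x_j=\min(x_j,L)$. Given $x'$, the digits are independent. So stationarity and the chain rule for mutual information give
\[
n\,I(d_1;\bar x_1\mid x')\le\sum_{j\le n}I(d_j;\bar x_1,\dots,\bar x_n\mid x')\le I(d_1,\dots,d_n;\bar x_1,\dots,\bar x_n\mid x')\le H(\bar x_1,\dots,\bar x_n).
\]
The right side is $o(n)$. As $L$ is arbitrary, $d_1$ and $x_1$ are independent given $x'$. Given $x'$, the digit $d_1$ equals $x_1'-1$ with positive probability, and $d_1<x_1$ always. Hence $x_1\ge x_1'$ almost surely. Since $x_1$ and $x_1'$ have the same law, they are equal. So $x=x'$.
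\end{proof}

\subsection{Distribution normality and a Hot Spot Theorem}

The classical Hot Spot Theorem is due to Pyatetskii-Shapiro \cite{PS}. For deterministic dynamically generated $Q$, the next result is in \cite[Theorem 5.3 and Remark 5.4]{FM}. We keep the idea used there, a concentration inequality followed by a union bound.

\begin{theorem}\label{thm:hotspot}
Let $Q$ be tight, and let all its limit measures be product deterministic. Suppose that for some $C$ and all intervals $I\subseteq[0,1)$,
\[
\limsup_n\tfrac1n\#\{j\le n:\{M_jy\}\in I\}\le C\,m(I).
\]
Then $y\in\UNQ$. In particular $\DNQ=\UNQ$.
\end{theorem}

\begin{proof}
Let $\lambda$ and $\mu$ be as in Lemma \ref{lem:dict}. Then $\phi_*\lambda\le Cm$. It suffices to show that $\int\mathbf 1_{[B]}(x)e(k\phi)\,d\lambda=0$ for every block $B$ and every $k\ge1$. Indeed, $(x,\phi)$ then has law $\mu\times m$ and almost surely determines $d$, so $\lambda=\hat\mu$.

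Suppose instead that $F=\mathbf 1_{[B]}(x)\operatorname{Re}(\zeta e(k\phi))$ has integral $4c>0$, where $|\zeta|=1$ and $B$ has length $\ell$. Since $F\le1$, the event $\sum_{j<n}F\circ T^j\ge2cn$ has probability at least $2c$. For a word $w$ of length $n$, let
\[
G_w(t)=\sum_j\operatorname{Re}\big(\zeta e(kw_1\cdots w_jt)\big),
\]
summed over those $0\le j\le n-\ell$ with $(w_{j+1},\dots,w_{j+\ell})=B$. Fix $r$ with $2^r>k$. Under $m$, the $j$-th term is a function of $\{w_1\cdots w_jt\}$, and it has conditional mean zero given $\{w_1\cdots w_{j+r}t\}$. So the terms in one residue class mod $r$, read backwards, are martingale differences bounded by $1$. By Azuma's inequality \cite{Azuma}, a sum of at most $n$ such differences is at least $a>0$ with probability at most $e^{-a^2/2n}$. Therefore
\[
m(G_w\ge cn)\le r\,e^{-c^2n/2r^2}.
\]

Take a small $\epsilon$, a large $n$ and a list as in Definition \ref{def:pd}. If the partial products of $x$ and $w$ agree at $j,\dots,j+\ell$, then index $j$ contributes equally to $\sum_{j<n}F\circ T^j$ and to $G_w(\phi)$. So with probability at least $1-\epsilon$, these two sums differ by at most $2(\ell+1)\epsilon n+\ell\le cn$ for some listed $w$. It follows that
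\[
2c-\epsilon\le\sum_w\lambda\big(G_w(\phi)\ge cn\big)\le Cr\,e^{\epsilon n-c^2n/2r^2},
\]
which is false for small $\epsilon$ and large $n$.
\end{proof}

\subsection{Positive entropy}

One sequence of positive entropy with $\DNQ\not\subseteq\NQ$ is given in \cite[Example 3.1]{FM}. The general case follows from a Riesz product whose coefficients are martingale differences.

\begin{lemma}\label{lem:riesz}
Every invariant $\mu$ has a flat lift with excess $V(\mu)=\E\Var\big(u(x_1)\mid x_0,x_{-1},\dots\big)$.
\end{lemma}

\begin{proof}
Let $\mathcal F_j$ be generated by $(x_i)_{i\le j}$, and let $a_j=u(x_j)-\E[u(x_j)\mid\mathcal F_{j-1}]\in(-1,1)$. Fix $n$, and for $0\le j\le n$ put
\[
\rho_j(t)=\prod_{i=j+1}^n\big(1+a_i\sin(2\pi x_{j+1}\cdots x_{i-1}t)\big).
\]
Then $\rho_{j-1}(t)=(1+a_j\sin2\pi t)\rho_j(x_jt)$. Hence $L_{x_j}\rho_{j-1}=\rho_j$, and each $\rho_j$ is a probability density. The frequency in the $i$-th factor is $\mathcal F_{i-1}$-measurable. Removing the factors from the last to the first gives $\E[\rho_j(t)\mid\mathcal F_j]=1$.

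Given $x$, draw $y$ with density $\rho_0$, and let $d$ be its digits in the bases $x$. Then $\phi(T^j(x,d))$ has conditional density $\rho_j$, so it is uniformly distributed. For $1\le j\le n$,
\[
\PP(d_j=0)=\E\int_0^{1/x_j}(1+a_j\sin2\pi t)\rho_j(x_jt)\,dt=\E\frac1{x_j}+\E\big[a_ju(x_j)\big]=\E\frac1{x_j}+V(\mu).
\]
Average the laws of $T^j(x,d)$ over $0\le j<n$, and take a weak limit point as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:sharp}(i)]
Part (i) of Theorem \ref{thm:general} follows from Lemmas \ref{lem:tight} and \ref{lem:regular}. In part (ii), Lemma \ref{lem:regular} gives $\NQ=\WQ$, and Lemmas \ref{lem:dict} and \ref{lem:filter} give $\WQ=\UNQ\subseteq\DNQ$. The first assertion of (iii) follows from Theorem \ref{thm:hotspot} and the remark after Definition \ref{def:pd}.

For the second assertion, let $\mu$ be a limit measure along $N_k$, with $H(\mu)<\infty$ and $h=h(\mu)>0$. Choose $L$ so that $\bar x_1=\min(x_1,L)$ satisfies $H(x_1\mid\bar x_1)\le h/2$. Given $J$, put $n_k=\lfloor N_k/J\rfloor$. By tightness, along a subsequence the empirical measures over $((i-1)n_k,in_k]$ converge to invariant measures $\mu_i$, $i\le J$, whose average is $\mu$.

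Choose $i$ uniformly, then draw $x\sim\mu_i$, and let $\mathcal G$ be generated by $i$ and $(x_j)_{j\le0}$. Entropy is affine, so \eqref{eq:entropy} gives $H(x_1\mid\mathcal G)=h$. Thus $H(\bar x_1\mid\mathcal G)\ge h/2$. Let $x_1'$ be a conditionally independent copy of $x_1$ given $\mathcal G$. Then $H(\bar x_1\mid\bar x_1')\ge h/2$. By Fano's inequality, $\PP(\bar x_1\ne\bar x_1')\ge c_1$ for some $c_1>0$ depending only on $h$ and $L$. Hence
\[
\frac1J\sum_iV(\mu_i)=\frac12\E\big(u(x_1)-u(x_1')\big)^2\ge\frac{c_1}2\min_{2\le q<L}\big(u(q)-u(q+1)\big)^2 .
\]
This positive bound does not depend on $J$. Lemmas \ref{lem:riesz} and \ref{lem:transfer} give $\DNQ\not\subseteq\NQ$.

Theorem \ref{thm:sharp}(i) is the dynamically generated case, combined with $\UNQ=\UDNQ$.
\end{proof}

\section{Borel complexity}\label{sec:borel}

Lemmas \ref{lem:tight}, \ref{lem:regular} and \ref{lem:splice} together give a criterion with no hypothesis on $Q$.

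\begin{theorem}\label{thm:criterion}
A basic sequence $Q$ satisfies $\NQ=\DNQ$ if and only if it is tight and regular, and \eqref{eq:finite} holds both as written and with $\Delta^N$ and $\Delta^{DN}$ exchanged.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:borel}]
For fixed $r,s,n$, the statement about all $y$ in \eqref{eq:finite} depends only on $q_1,\dots,q_{n+r+s}$. So it defines a clopen set of sequences, and both versions of \eqref{eq:finite} are $\pzt$. Tightness has the same form $\forall\exists\forall$ over a clopen condition. Regularity says that, for every $D$ and every rational $\epsilon>0$, either $Q_n(D)$ is bounded or some rational $\delta$ works for all large $n$. Both alternatives are $\boldsymbol\Sigma^0_2$, so regularity is $\pzt$. By Theorem \ref{thm:criterion}, our set is $\pzt$.

The set of $(z_k)\in\N^\N$ with $z_k\to\infty$ is $\pzt$-complete \cite[Section 23.A]{Kechris}. Given $(z_k)$, put $q_n=2^n$ if $2^k<n\le2^k(1+1/z_k)$ for some $k\ge1$, and put $q_n=2$ otherwise. This defines a continuous map $\N^\N\to X$. If $z_k\to\infty$, the large bases have density zero, and Wall's theorem holds as in Example \ref{ex:sparse}. Otherwise the large bases have positive upper density. Then $Q$ is not tight, and Wall's theorem fails by Lemma \ref{lem:tight}.
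\end{proof}

\section{Questions}\label{sec:questions}

Theorem \ref{thm:criterion} applies to every basic sequence, but when $H(\mu)=\infty$ it is much less explicit than an entropy condition. We have not settled the following two questions.

\begin{question}
Can Wall's theorem hold for a dynamically generated sequence with $h(\mu)>0$?
\end{question}

Such a sequence must have $H(\mu)=\infty$. By Lemmas \ref{lem:riesz} and \ref{lem:transfer}, each of its bases must also be almost surely determined by the preceding ones.

\begin{question}
For dynamically generated sequences with $h(\mu)=0$, is Wall's theorem equivalent to the vanishing of an entropy-like invariant of the partial products $q_{n+1}\cdots q_{n+j}$?
\end{question}

Theorem \ref{thm:hotspot} gives a sufficient condition of this kind, and Theorem \ref{thm:rename} shows that any such invariant must depend on the values of the bases.

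\end{document}
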